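\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\tg}{\tilde\gamma}

\begin{document}

\title{\bf\large Identifying Mediation Effects with Semi-Competing Risks Data under Unmeasured Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A treatment may prolong survival directly or by delaying an intermediate event such as disease progression. Mediation methods for such semi-competing risks data assume that the two events have no unmeasured common cause, or give that cause a parametric distribution. We show that a two-arm trial can separate the two pathways without either assumption, and without covariates or instruments. In our illness-death model each event occurs when an unspecified treatment-specific clock reaches a latent threshold, and the two thresholds have an unspecified joint distribution. Under three explicit conditions and complete follow-up, the joint distribution of all potential event times is identified. This gives the natural direct and indirect effects, in the whole population and in the principal strata, with neither monotonicity nor sequential ignorability. We prove that two of the conditions cannot be dropped. The third is met by a nonzero proportional treatment effect after the intermediate event, or by a rank condition on the observed data. In bivariate frailty models with an unknown frailty distribution, any length of follow-up identifies the effects over that period. A minimum distance estimator converges at a rate that approaches $n^{-1/2}$ as the smoothness of the model increases.
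\end{abstract}

\section{INTRODUCTION}

A treatment that prolongs survival often also postpones an intermediate clinical event, and investigators want to know how much of the benefit is owed to that postponement. Causal mediation analysis answers this question by splitting the total effect into natural indirect and direct effects. Methods for survival outcomes are available for a mediator measured once (Lange and Hansen 2011; VanderWeele 2011) or repeatedly (Didelez 2019).

When the mediator is the time to an event, which we call illness, death can pre-empt it and the data have a semi-competing risks structure (Fine et al.\ 2001). Gao et al.\ (2020) defined mediation effects in the principal stratum (Frangakis and Rubin 2002) of subjects who would fall ill under either treatment. Their identification rests on monotonicity, a within-stratum form of sequential ignorability, and known links between the distributions in different strata. Huang (2021), Deng et al.\ (2024) and Breum et al.\ (2024) defined effects through the prevalence or the hazard of illness. In one form or another, each approach excludes an unmeasured common cause of illness and death. This exclusion is hard to defend. In the prostate cancer trial analyzed by Gao et al., an aggressive tumor hastens both progression and death, and randomization does not balance it between patients who progress early and late.

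Allowing for such a cause raises two difficulties. High mortality after illness may reflect either an effect of illness or the selection of frail subjects. In addition, death censors illness informatively, and the dependence between competing risks is not identified in general (Tsiatis 1975). The usual remedy in biostatistics is a parametric copula or frailty (Fine et al.\ 2001; Xu et al.\ 2010; Nevo and Gorfine 2022). The closest nonparametric result is that of Abbring and van den Berg (2003), which builds on Heckman and Honor\'e (1989). They identified the effect of one event time on another under an arbitrary bivariate frailty, but required covariates whose proportional effects on the two hazards fill an open subset of the plane. A treatment indicator supplies two points. Instrumental variable methods can work with a binary instrument (Torgovitsky 2015; D'Haultf\oe uille and F\'evrier 2015) and have been developed for event times (Beyhum et al.\ 2024). Their exclusion restriction, however, says that there is no direct effect, which is the very question in a mediation analysis.

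In this paper, we show that the treatment indicator alone can suffice, even when the treatment acts in an unspecified way on all three transitions of the illness-death process. The price is a structural assumption: given two latent thresholds, the process runs on Markov or semi-Markov clocks. The joint distribution of the thresholds is left free. The subjects who fall ill under only one of the two treatments, for whom stratum-specific mediation effects are not usually defined, turn out to be the ones who separate causation from selection.

Sections 2.1 and 2.2 introduce the data and the model. Section 2.3 gives the identification results and their converses, and Section 2.4 treats frailty models. We propose an estimator in Section 2.5 and derive its rate of convergence in Section 2.6. Section 3 contains examples and Section 4 a discussion. All proofs are in the Appendix.

\section{Methods}

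\subsection{Notations for Observed Data}

Let $A\in\{0,1\}$ be the treatment, $T$ the time to death, and $M$ the time to illness, with $M=\infty$ if death comes first. With $C$ the censoring time, we observe $A$, $\min(M,T,C)$, $\min(T,C)$ and the two event indicators. We use no covariates. If some are available, everything below may be read conditionally on them.

\begin{assum}\label{as:cens}
$C$ is independent of $(M,T)$ given $A$. For some $\tau\in(0,\infty]$, $\Pr(C>t\mid A=a)>0$ for all $t<\tau$ and $a=0,1$.
\end{assum}

For $0\le m\le t<\tau$, write
\begin{gather*}
S_a(t)=\Pr(M>t,T>t\mid A=a),\\
F_a(m,t)=\Pr(M\le m,T>t\mid A=a),\qquad q_a(m,t)=\partial_mF_a(m,t).
\end{gather*}
Under Assumption \ref{as:cens}, the observed data determine $q_a$ and $S_a$. Conversely, these functions determine the distribution of the two events in arm $a$ up to time $\tau$.

\subsection{Counterfactuals and Causal Estimands}

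Each subject has a latent illness threshold $X\in(0,\infty]$ and a latent death threshold $Y\in(0,\infty)$. Treatment $a$ has three increasing \emph{clocks}: $\alpha_a$ for illness, $\beta_a$ for death before illness, and $\delta_a$ for death after illness. If illness is set to occur at time $m\in[0,\infty]$, the death clock at time $t$ reads
\[
\Gamma_a(m,t)=\begin{cases}\beta_a(t),&t\le m,\\ \beta_a(m)+\delta_a(t-\omega m)-\delta_a(m-\omega m),&t>m.\end{cases}
\]
The constant $\omega$ is known. It is $0$ for a Markov clock and $1$ for a semi-Markov clock, which restarts at illness. The potential death time $T(a,m)$ solves $\Gamma_a(m,t)=Y$. Put
\[
m_a=\alpha_a^{-1},\qquad \gamma_a=\beta_a\circ m_a .
\]
The latent illness time is $M^\circ(a)=m_a(X)$, and it precedes death exactly when $Y\ge\gamma_a(X)$. We set $M(a)=M^\circ(a)$ in that case and $M(a)=\infty$ otherwise.

\begin{assum}\label{as:rand}
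$A$ is independent of $(X,Y)$, $0<\Pr(A=1)<1$, $M=M(A)$ and $T=T(A,M(A))$.
\end{assum}

\begin{assum}\label{as:smooth}
The six clocks are $C^3$ bijections of $[0,\infty)$ with positive derivatives. The functions $H(y)=\Pr(Y>y)$ and $\Phi(x,y)=\partial_x\Pr(X\le x,Y>y)$ are $C^3$ on $[0,\infty)$ and $[0,\infty)^2$, with $\Phi>0$ and $\partial_y\Phi<0$.
\end{assum}

Assumptions \ref{as:cens}--\ref{as:smooth} hold throughout. A \emph{model} consists of six clocks and a distribution of $(X,Y)$ that satisfy Assumption \ref{as:smooth}. The dependence between $X$ and $Y$ is the unmeasured confounding, and it is restricted only by this regularity. With $G(x,y)=\Pr(X>x,Y>y)$, a model generates
\begin{equation}\label{eq:obs}
q_a(m,t)=\alpha_a'(m)\,\Phi\{\alpha_a(m),\Gamma_a(m,t)\},\qquad S_a(t)=G\{\alpha_a(t),\beta_a(t)\}.
\end{equation}

\begin{rem}
This is a rank-preserving model in the sense of Robins and Tsiatis (1991), with the no-anticipation property of Abbring and van den Berg (2003). If $X$ and $Y$ are independent unit exponentials, it is the ordinary illness-death model and the clocks are cumulative hazards. If $\omega=0$ and $\beta_a=\delta_a$, it is a copula model in which illness has no effect on death. It also contains the shared and correlated frailty models of Section 2.4. Equation \eqref{eq:obs} needs only that the thresholds have the same distribution in both arms, which is rank similarity (Chernozhukov and Hansen 2005). That they are the same variables matters only for cross-world quantities.
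\end{rem}

Following Gao et al.\ (2020), let $U=1$ if $M(0)$ and $M(1)$ are both finite, $U=2$ if only $M(0)$ is finite, and $U=3$ if neither is. We also allow the stratum $U=4$, in which only $M(1)$ is finite. Their stratum-specific natural effects are contrasts of $\Pr\{T(a,M(b))>t\mid U=1\}$. In the whole population, let
\[
\theta_{ab}(t)=\Pr\{T(a,M(b))>t\},
\]
so that $\theta_{11}-\theta_{10}$ is the natural indirect effect and $\theta_{10}-\theta_{00}$ is the natural direct effect. Note that $T(a,m)>t$ if and only if $Y>\Gamma_a(m,t)$. Splitting according to whether $M(b)\le t$ gives
\begin{align}
\theta_{ab}(t)&=H\{\beta_a(t)\}+\int_0^{\alpha_b(t)}\Big[\Phi\{x,\gamma_b(x)\vee\Gamma_a(m_b(x),t)\}-\Phi\{x,\gamma_b(x)\vee\beta_a(t)\}\Big]dx,\label{eq:theta}\\
H\{\beta_a(t)\}&=S_a(t)+\int_0^{\alpha_a(t)}\Phi\{x,\beta_a(t)\}\,dx,\label{eq:H}
\end{align}
where $\vee$ denotes the maximum.

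\subsection{Identification}

We work on a rectangle $[0,\bx]\times[0,\by]$ of threshold values with $\gamma_0(\bx)\vee\gamma_1(\bx)<\by$. The corresponding event times are
\[
\calD_a=\{(m,t):0\le m\le t,\ \alpha_a(m)\le\bx,\ \Gamma_a(m,t)\le\by\}.
\]
We say that follow-up \emph{covers} the rectangle if $t<\tau$ and $\delta_a(t-\omega m)<\min\{\delta_0(\tau),\delta_1(\tau)\}$ for all $(m,t)\in\calD_a$ and $a=0,1$. This holds for every rectangle if $\tau=\infty$, and for all small rectangles otherwise. We impose three conditions on the true model.

\begin{assum}[Heterogeneity]\label{as:het}
For every $x\in[0,\bx]$, the function $y\mapsto\log\Phi(x,y)$ is not affine on $[\gamma_0(x)\vee\gamma_1(x),\by]$.
\end{assum}

\begin{assum}[Relevance]\label{as:rel}
The set $\{x:\gamma_0(x)\ne\gamma_1(x)\}$ is dense in $[0,\bx]$.
\end{assum}

Assumption \ref{as:het} says that the death threshold is not memoryless among subjects who fall ill at a given time. Assumption \ref{as:rel} says that, at a dense set of values of $X$, some subjects fall ill under exactly one treatment. They may belong to stratum $2$ at some values and to stratum $4$ at others, so monotonicity is not required.

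The third condition fixes the scale of the death clock, and it can be met in two ways. The second way uses the following observed functions. Let $z_a(r)=-\log\{q_a(0,r)/q_a(0,0)\}$ be the cumulative hazard of death after illness at time zero. Let $r_a$ be its inverse and $\bar z=\min_a z_a(\tau-)$. With $\ell_a(m,r)=\log q_a(m,\omega m+r)$, define for $0<z<\bar z$
\[
B_a(z)=\frac{\partial_m\ell_a\{0,r_a(z)\}}{q_a(0,0)},\qquad D=B_1-B_0,\qquad W=B_0+B_0'+B_1'.
\]

\begin{assum}[Scale]\label{as:scale}
One of the following holds.
\begin{itemize}
\item[(a)] It is known that $\delta_1=s\delta_0$ for an unknown constant $s$, and the true value is $s\ne1$.
\item[(b)] The functions $1$, $D$ and $W$ are linearly independent on $(0,\bar z)$.
\end{itemize}
\end{assum}

Under (a), the treatment effect is proportional after illness and unrestricted before it. Under (b), no form is assumed for any treatment effect. Condition (b) fails only exceptionally. For fixed clocks and $\Phi(0,\cdot)$ with $D$ nonconstant, failure confines the function $\partial_x\log\Phi(0,\cdot)$, on the relevant range, to a three-dimensional affine space; see the paragraph after Lemma \ref{lem:scale}.

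A \emph{competing model}, marked by a star, is any model that generates the same $q_a$ and $S_a$. Under Assumption \ref{as:scale}(a) it must also have $\delta_1^*/\delta_0^*$ constant. It need not satisfy Assumptions \ref{as:het} and \ref{as:rel}. A quantity is \emph{identified} if it is the same in all competing models. Relabeling $X$ and rescaling $Y$ do not change any potential outcome, and our main result says that these are the only ambiguities.

\begin{thm}\label{thm:main}
Suppose that follow-up covers the rectangle and that Assumptions \ref{as:het}--\ref{as:scale} hold. For every competing model, there are a constant $\kappa>0$ and a $C^3$ function $f$ with $f'>0$ such that, for $a=0,1$,
\begin{align*}
&\alpha_a^*(m)=f\{\alpha_a(m)\},\quad \Gamma_a^*(m,t)=\kappa\Gamma_a(m,t)&&\text{for }(m,t)\in\calD_a,\\
&f'(x)\,\Phi^*\{f(x),\kappa y\}=\Phi(x,y)&&\text{for }x\le\bx,\ \gamma_a(x)\le y\le\by,\\
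&H^*(\kappa y)=H(y)&&\text{for }y\le\gamma_a(\bx).
\end{align*}
Consequently, all four $\theta_{ab}(t)$ are identified at every $t$ such that $\alpha_a(t)\le\bx$ and $\max_{m\le t}\Gamma_a(m,t)\le\by$ for $a=0,1$.
\end{thm}

\begin{thm}\label{thm:joint}
Let $\tau=\infty$. Suppose that Assumption \ref{as:scale} holds, and that Assumptions \ref{as:het} and \ref{as:rel} hold for all $x\ge0$ with $\by=\infty$. Then the joint distribution of
\[
M(0),\quad M(1),\quad\{T(a,m):a=0,1,\ 0\le m\le\infty\}
\]
is identified. In particular, so are the probabilities of the four strata, the total effect in each stratum, and the natural direct and indirect effects in the stratum $U=1$ and in the population.
\end{thm}

The proofs are given in Appendices A.1--A.3 and have three steps. Subjects who fall ill near time zero identify the clocks $\delta_a$. Survival after illness then shows which illness times in the two arms belong to the same threshold. One unknown function remains, which moves mortality between the effect of illness and confounding. It is determined by the deaths without illness in strata $2$ and $4$.

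The next theorem, proved in Appendix A.4, shows that neither Assumption \ref{as:het} nor Assumption \ref{as:rel} can be dropped.

\begin{thm}\label{thm:converse}
\emph{(i)} Suppose that $\gamma_0=\gamma_1$ near some $x_0>0$ and that $m_a(x_0)<m_b(x_0)$. Then $\theta_{ab}(t)$ is not identified at $t=m_a(x_0)$, even if $\tau=\infty$ and $\delta_0,\delta_1$ are known.

\emph{(ii)} Suppose that $\tau<\infty$, that $q_0(0,0)\ne q_1(0,0)$, and that the data are generated by a model with independent unit exponential thresholds. Then, for at least one choice of $a\ne b$, the indirect effect $\theta_{ab}(t)-\theta_{aa}(t)$ is not identified at any sufficiently small $t>0$, even if $\delta_0,\delta_1$ are known.
\end{thm}

Part (ii) says that data which fit the ordinary illness-death model perfectly do not rule out confounding. Identification comes from the departures from that model.

\subsection{Frailty Models}

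Suppose that, given unobserved frailties $Z_1\ge0$ and $Z_2>0$, the hazards of illness, death before illness, and death after illness at time $m$ are
\[
Z_1\alpha_a'(t),\qquad Z_2\beta_a'(t),\qquad Z_2\delta_a'(t-\omega m).
\]
The distribution of $(Z_1,Z_2)$ is arbitrary, subject to $\Pr(Z_1>0)>0$ and finite fourth moments. We call this a \emph{frailty model}. It is the model of Section 2.2 with $X=E_1/Z_1$ and $Y=E_2/Z_2$, where $E_1,E_2$ are unit exponentials independent of each other and of the frailties. Thus $G(x,y)=\mathrm E\,e^{-xZ_1-yZ_2}$. Here the conditions simplify and the coverage requirement disappears.

\begin{thm}\label{thm:frail}
Let the true and competing models be frailty models, and let $\tau>0$ be arbitrary. Suppose that Assumption \ref{as:scale} holds, that $Z_2$ is not constant on $\{Z_1>0\}$, and that the observed cause-specific hazard ratios at time zero differ between illness and death without illness. Then the joint distribution of all $\min\{M^\circ(a),\tau\}$ and $\min\{T(a,m),\tau\}$ is identified, and so is $\theta_{ab}(t)$ for every $t<\tau$.

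If, in addition, $\alpha_1/\alpha_0$ is known to be constant and its true value is not $1$, then the distribution of $(Z_1,Z_2)$ and the six clocks on $[0,\tau)$ are identified up to the scales of $Z_1$ and $Z_2$.
\end{thm}

The proof is given in Appendix A.5. In particular, a single binary covariate identifies the illness-death Cox model with an arbitrary bivariate frailty, provided that $Z_2$ varies on $\{Z_1>0\}$, the two hazard ratios before illness differ, and the hazard ratios for illness and for death after illness are not $1$. Abbring and van den Berg (2003) allow the effect of the intermediate event to depend on its timing more freely, but they need two-dimensional continuous variation in the covariates.

\begin{rem}
Some authors would define the effects through $\Pr\{T(a,M^\circ(b))>t\}$, which lets a subject fall ill after the time at which he or she would have died in arm $b$. This probability is given by \eqref{eq:theta} with both occurrences of ``$\gamma_b(x)\vee$'' deleted. Theorem \ref{thm:frail} identifies it for all $t<\tau$. Theorem \ref{thm:main} identifies it when $m_b\ge m_a$ on $[0,\alpha_b(t)]$, because $\Phi$ is then needed only at points with $y\ge\gamma_a(x)$.
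\end{rem}

\subsection{Minimum Distance Estimation}

Now let $\tau<\infty$ with $\Pr(C>\tau\mid A=a)>0$, and put $\Delta=\{(m,t):0\le m\le t\le\tau\}$. In a random sample of size $n$, let $n_a$ be the size of arm $a$ and $\widehat\pi_a(t)$ the Kaplan--Meier estimator of $\Pr(C>t\mid A=a)$. Define
\[
\widehat F_a(m,t)=\frac{\sum_iI\{A_i=a,\,M_i\le m,\,\min(T_i,C_i)>t\}}{n_a\widehat\pi_a(t)},
\]
and define $\widehat S_a(t)$ in the same way from the event $\min(M_i,T_i,C_i)>t$.

Fix an integer $K\ge4$ and constants $L_1,L_2$. Let $\calK$ be the class of models with the following properties.
\begin{enumerate}
\item On $[0,\tau]$, each clock is $C^{K+1}$, its derivatives of orders $1$ to $K+1$ are bounded by $L_1$, and its first derivative is at least $1/L_1$.
\item On $[0,2L_1\tau]^2$, $\Phi$ has $C^K$ norm at most $L_2$, and both $\Phi$ and $-\partial_y\Phi$ are at least $1/L_2$.
\item If Assumption \ref{as:scale}(a) is used, $\delta_1/\delta_0$ is constant.
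\end{enumerate}
Every sufficiently smooth model satisfies the first two properties for suitable $L_1$ and $L_2$. We choose a model in $\calK$ that minimizes
\[
\max_a\Big\{\sup_\Delta|F_a-\widehat F_a|+\sup_{[0,\tau]}|S_a-\widehat S_a|\Big\}
\]
to within $1/n$. The estimator $\widehat\theta_{ab}$ is \eqref{eq:theta} evaluated at that model.

\subsection{Asymptotic Properties}

Although the confounding is nonparametric, recovering the effects loses only a fixed number of derivatives.

\begin{thm}\label{thm:rate}
Suppose that the true model belongs to $\calK$ and satisfies the hypotheses of Theorem \ref{thm:main}. Suppose also that $\gamma_0'(0)\ne\gamma_1'(0)$ and that $\gamma_0\ne\gamma_1$ throughout $(0,\bx]$. If $\alpha_a(\bar t)<\bx$ and $\max_{m\le\bar t}\Gamma_a(m,\bar t)<\by$ for $a=0,1$, then
\[
\max_{a,b}\ \sup_{t\le\bar t}\,\big|\widehat\theta_{ab}(t)-\theta_{ab}(t)\big|=O_p\big(n^{-1/2+3/(2K)}\log^2n\big).
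\]
\end{thm}

The proof is given in Appendix B.

\section{Examples}

Consider first an intermediate event that is only a marker. Let $\omega=0$, and let $Z_1=Z_2$ be a gamma frailty with mean $1$ and variance $v$. Let $\beta_a=\delta_a$, and let the treatment multiply the two hazards by distinct constants, neither equal to $1$. Illness has no effect on death, so every indirect effect is zero. Near time zero, however, the observed hazard of death is $1+v$ times larger after illness than before it. An analysis that treats the observed transition hazards as causal therefore reports an indirect effect. Theorem \ref{thm:frail} applies with Assumption \ref{as:scale}(a). The zero effect and the frailty distribution are both identified, without knowing that the frailty is gamma or that it is shared.

Consider next a treatment with arbitrary time-varying effects. Let $\omega=1$, and let $Z_1=Z_2$ take two values $0<\nu_1<\nu_2$ with mean $1$. Put $p_a=\beta_a'(0)/\alpha_a'(0)$ and suppose that $p_0\ne p_1$. Let $h(z)$ be the mean frailty among survivors of an illness at time zero, when their cumulative hazard is $z$. Equation \eqref{eq:B} of the Appendix gives $B_a=\text{constant}-(1+p_a)h$. Hence $D$ is a nonconstant affine function of $h$, and $W$ equals $-(2+p_0+p_1)h'$ plus an affine function of $h$. For a two-point frailty,
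\[
h'=-\frac{(h-\nu_1)(\nu_2-h)}{h}=h-\nu_1-\nu_2+\frac{\nu_1\nu_2}{h},
\]
which is not affine in $h$. So Assumption \ref{as:scale}(b) holds, and Theorem \ref{thm:frail} identifies the effects whatever the shapes of the six clocks. For a shared gamma frailty, $h'$ is proportional to $h$ and (b) fails, which is why the first example uses (a).

\section{Discussion}

Unmeasured common causes of progression and death are a central objection to mediation analysis in trials with semi-competing risks. We have shown that the direct and indirect effects can be identified in their presence, in a class that contains the usual multistate, copula and frailty models for two treatment arms.

The assumptions that replace sequential ignorability are substantive. One death threshold operates before and after illness, the joint distribution of the thresholds does not depend on the treatment, and the time of illness enters the death clock only in the Markov or semi-Markov way. These assumptions restrict the observed data, for instance through \eqref{eq:k} below, so they can in part be checked. Our model does not contain the mixture model of Gao et al.\ (2020). It identifies their estimands from different premises.

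Theorem \ref{thm:converse} suggests that estimation will be imprecise when heterogeneity or relevance is weak. We do not know an exact criterion for identification when both parts of Assumption \ref{as:scale} fail. We have also not shown that the rate in Theorem \ref{thm:rate} is optimal, derived a limiting distribution, or studied the estimator numerically. These questions need answers before the method is used in practice.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section{Identification of the Effects}

\subsection{Three Lemmas}

We prove the lemmas with error terms, so that they serve for both identification and estimation. Fix a true model and a rectangle satisfying the hypotheses of Theorem \ref{thm:main}. The sets $\calD_a$ are compact, and Assumption \ref{as:scale}(b) can be verified at three values of $z$. For Theorem \ref{thm:main} we may therefore decrease $\tau$ to a finite value and work on the closed triangle $\Delta$. Consider a starred model with
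\[
\max_a\Big\{\|q_a^*-q_a\|_{C^2(\Delta)}+\sup_{[0,\tau]}|S_a^*-S_a|\Big\}\le\eta,
\]
and with $\delta_1^*=s^*\delta_0^*$ if Assumption \ref{as:scale}(a) is used. Put $\eta_1=\eta\log(1/\eta)$, with $\eta_1=0$ if $\eta=0$. There are two settings.
\begin{itemize}
\item For identification, $\eta=0$. All $O(\eta)$ and $O(\eta_1)$ terms vanish, and constants may depend on both models.
\item For estimation, both models belong to $\calK$ and $\eta$ is small. Constants depend only on the true model, the rectangle and $\calK$.
\end{itemize}
The letters $c$ and $L$ denote positive constants that may change from line to line.

Rescale $X$ and $X^*$ so that $\Phi(0,0)=\Phi^*(0,0)=1$, and write $\psi=\log\Phi$. By \eqref{eq:obs}, $z_a(r)=-\psi\{0,\delta_a(r)\}$. Let $\varphi$ be the inverse of $y\mapsto-\psi(0,y)$ and let $h=1/\varphi'>0$. Then $\delta_a=\varphi\circ z_a$ in both arms, and likewise for the starred model. By coverage, there is $\zeta<\bar z$ with $z_a(t-\omega m)\le\zeta$ on $\calD_a$. Under Assumption \ref{as:scale}(b), we take $\zeta$ so large that the linear independence holds on $(0,\zeta)$. Let $I_a=\{r:z_a(r)\le\zeta\}$.

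\begin{lem}\label{lem:scale}
There is $\kappa\in[c,L]$ such that $\delta_a^*=\kappa\delta_a+O(\eta_1)$ on $I_a$ for $a=0,1$.
\end{lem}

\begin{proof}
We have $z_a^*=z_a+O(\eta)$ in $C^1$, so $\delta_a^*=\varphi^*\circ z_a+O(\eta)$ in $C^1(I_a)$. It suffices to prove that $\varphi^*=\kappa\varphi+O(\eta_1)$ on $[0,\zeta]$.

Under (a), we use the scaling argument of Elbers and Ridder (1982). Exchanging the arms if necessary, take $s<1$, so that $I_0\subset I_1$. Let $g=\varphi^*\circ\varphi^{-1}$, whose derivative is Lipschitz and lies in $[c,L]$. Then $\delta_a^*=g\circ\delta_a+O(\eta)$ in $C^1(I_a)$, and differentiating $\delta_1^*=s^*\delta_0^*$ gives
\[
s\,g'(sy)=s^*g'(y)+O(\eta),\qquad 0\le y\le\varphi(\zeta).
\]
At $y=0$ this gives $s^*=s+O(\eta)$. Hence $g'(sy)=g'(y)+O(\eta)$, and $g'(y)=g'(0)+O(j\eta+s^j)$ after $j$ iterations. Take $j=\lceil\log\eta/\log s\rceil$, or let $j\to\infty$ if $\eta=0$. The claim follows with $\kappa=g'(0)$.

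Under (b), let $\lambda_a(m)=\beta_a(m)-\delta_a(m-\omega m)$. By \eqref{eq:obs},
\[
\ell_a(m,r)=\log\alpha_a'(m)+\psi\{\alpha_a(m),\lambda_a(m)+\delta_a(r)\},\qquad q_a(0,0)=\alpha_a'(0).
\]
Put $k_a=\alpha_a''(0)/\alpha_a'(0)^2$, $p_a=\lambda_a'(0)/\alpha_a'(0)$, $k=k_1-k_0$ and $p=p_1-p_0$. All derivatives of $\psi$ below are evaluated at $(0,\varphi(z))$, where $\psi_y=-h$ and $\partial_y=h\,d/dz$. Differentiating once in $m$ gives
\begin{equation}\label{eq:B}
B_a=k_a+\psi_x-p_ah,\qquad D=k-ph.
\end{equation}
Since $D$ is not constant, $p\ne0$, and $\{1,h\}$ and $\{1,D\}$ have the same span. Write $\equiv$ for equality modulo that span. The observed function $Q_a(z)=\partial_m^2\ell_a\{0,r_a(z)\}/q_a(0,0)^2$ satisfies
\[
Q_a\equiv\psi_{xx}+k_a\psi_x+2p_a\psi_{xy}+p_a^2\psi_{yy}.
\]
By \eqref{eq:B}, $\psi_x\equiv B_0$ and $\psi_{xy}=h(B_0'+p_0h')$. Also $\psi_{yy}=-hh'$. Therefore
\[
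Q_1-Q_0\equiv kB_0+2phB_0'-p^2hh'=kB_0+(k-D)(B_0'+B_1'),
\]
where we used $ph=k-D$ and $-ph'=B_1'-B_0'$. That is, for some constants $\mu_0,\mu_1$,
\begin{equation}\label{eq:k}
Q_1-Q_0+D(B_0'+B_1')=kW+\mu_0+\mu_1D.
\end{equation}

The functions $B_a,B_a',Q_a$ are smooth functions of $q_a(0,0)$ and of the derivatives of $q_a$ up to order two at $(0,r_a(z))$. Since $r_a^*=r_a+O(\eta)$, their starred versions differ from them by $O(\eta)$ on $(0,\zeta]$. In particular $D^*$ is not constant, so \eqref{eq:k} holds for the starred model too. Evaluate both identities at three points where the matrix of values of $(W,1,D)$ is nonsingular. This gives $k^*=k+O(\eta)$. By \eqref{eq:B},
\[
\varphi'=\frac p{k-D},\qquad(\varphi^*)'=\frac{p^*}{k^*-D^*},
\]
and $|k-D|=|p|h\ge c$. Both derivatives lie in $[c,L]$. Thus $\kappa=p^*/p$ lies in $[c,L]$ and $\varphi^*=\kappa\varphi+O(\eta)$.
\end{proof}

Equation \eqref{eq:B} also justifies the claim made after Assumption \ref{as:scale}. With $P(z)=\psi_x(0,\varphi(z))$, it gives $W\equiv P+2P'-(p_0+p_1)h'$ whenever $D$ is nonconstant. So (b) fails only if $P$ solves a first-order linear equation that has two free constants.

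From now on we divide $Y^*$, $\beta_a^*$ and $\delta_a^*$ by $\kappa$, so that $\kappa=1$. Define
\[
f_a=\alpha_a^*\circ m_a,\qquad\tg_a=\beta_a^*\circ m_a,\qquad e_a=\tg_a-\gamma_a .
\]
These functions vanish at $0$ and are Lipschitz on $[0,\bx]$, and $f_a$ and $\tg_a$ are strictly increasing. Any $(x,y)$ with $x\le\bx$ and $\gamma_a(x)\le y\le\by$ equals $(\alpha_a(m),\Gamma_a(m,t))$ for some $(m,t)\in\calD_a$. By Lemma \ref{lem:scale}, $\Gamma_a^*(m,t)=y+e_a(x)+O(\eta_1)$. Comparing $q_a^*$ with $q_a$ in \eqref{eq:obs} yields
\begin{equation}\label{eq:match}
f_a'(x)\,\Phi^*\{f_a(x),y+e_a(x)\}=\Phi(x,y)+O(\eta_1),\qquad x\le\bx,\quad\gamma_a(x)\le y\le\by.
\end{equation}
Fix $x_1<\bx$. Constants may also depend on $x_1$.

\begin{lem}\label{lem:align}
On $[0,x_1]$, $f_1=f_0+O(\eta_1)$ and $e_1=e_0+O(\eta_1)$.
\end{lem}

\begin{proof}
By Assumption \ref{as:het} and compactness, there is $\rho>0$ with the following property. For each $x\le x_1$ there are $y_1,y_2$ such that, whenever $\xi\ge0$, $|\xi-x|\le\rho$ and $|\epsilon|\le\rho$,
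\begin{equation}\label{eq:curv}
\xi\le\bx,\qquad\gamma_0(\xi)\vee\gamma_1(\xi)\le y_i+\epsilon\le\by,\qquad|\psi_y(\xi,y_1+\epsilon)-\psi_y(\xi,y_2+\epsilon)|\ge c.
\end{equation}
Let $\chi=f_1^{-1}\circ f_0$ and $\varepsilon=e_0-e_1\circ\chi$, both of which vanish at $0$. Suppose that $|\chi(x)-x|\le\rho$ and $|\varepsilon(x)|\le\rho$. Apply \eqref{eq:match} with $a=0$ at $(x,y_i)$ and with $a=1$ at $(\chi(x),y_i+\varepsilon(x))$. In both cases $\Phi^*$ is evaluated at $(f_0(x),y_i+e_0(x))$. Taking logarithms and subtracting gives
\begin{equation}\label{eq:chi}
\log\chi'(x)=\psi(x,y_i)-\psi\{\chi(x),y_i+\varepsilon(x)\}+O(\eta_1),\qquad i=1,2.
\end{equation}
Let $\Psi(\xi,\epsilon)=\psi(\xi,y_1+\epsilon)-\psi(\xi,y_2+\epsilon)$. The difference of the two equations in \eqref{eq:chi} is $\Psi\{\chi(x),\varepsilon(x)\}=\Psi(x,0)+O(\eta_1)$. The function $\Psi$ is Lipschitz in $\xi$, and $|\partial_\epsilon\Psi|\ge c$ by \eqref{eq:curv}. Hence
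\[
|\varepsilon(x)|\le L\{|\chi(x)-x|+\eta_1\},
\]
and \eqref{eq:chi} then gives $|\chi'(x)-1|\le L\{|\chi(x)-x|+\eta_1\}$. By Gronwall's inequality, $|\chi(x)-x|+|\varepsilon(x)|\le L\eta_1$ on any interval starting at $0$ on which both terms are at most $\rho$. For small $\eta$ we have $L\eta_1<\rho$, so by continuity this bound holds on all of $[0,x_1]$. The lemma follows because $f_0=f_1\circ\chi$ and $e_0=e_1\circ\chi+\varepsilon$.
\end{proof}

Write $e=e_0$ and $\rho_1=\{\by-\gamma_0(\bx)\vee\gamma_1(\bx)\}/2$. The last lemma uses the deaths without illness.

\begin{lem}\label{lem:shear}
Let $x\le x_1$. Suppose that $|e_0|,|e_1|\le\rho_1$ on $[0,x]$ and that $\tg_a(x)<\tg_b(x)$. Define $x'<x$ by $\tg_b(x')=\tg_a(x)$. Then
\[
|e(x)-e(x')|\le L\int_{x'}^x|e(\sigma)-e(x')|\,d\sigma+O(\eta_1).
\]
\end{lem}

\begin{proof}
Put $w=\tg_a(x)=\tg_b(x')$. For $\sigma\in[x',x]$ we have $\gamma_a(\sigma)\le w-e_a(\sigma)\le\gamma_a(x)+2\rho_1\le\by$, so \eqref{eq:match} applies at $(\sigma,w-e_a(\sigma))$. Using \eqref{eq:obs} for the starred model, then Lemma \ref{lem:align}, then \eqref{eq:match}, we obtain
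\begin{align*}
S_b^*\{m_b(x')\}-S_a^*\{m_a(x)\}&=G^*\{f_b(x'),w\}-G^*\{f_a(x),w\}\\
&=\int_{x'}^xf_a'(\sigma)\,\Phi^*\{f_a(\sigma),w\}\,d\sigma+O(\eta_1)\\
&=\int_{x'}^x\Phi\{\sigma,w-e_a(\sigma)\}\,d\sigma+O(\eta_1).
\end{align*}
In the true model, $\gamma_b(x')=w-e_b(x')$ and $\gamma_a(x)=w-e_a(x)$. Therefore
\[
S_b\{m_b(x')\}-S_a\{m_a(x)\}=\int_{x'}^x\Phi\{\sigma,w-e_b(x')\}\,d\sigma+G\{x,w-e_b(x')\}-G\{x,w-e_a(x)\}.
\]
The two left sides differ by $O(\eta)$, and $\Phi$ is Lipschitz on the rectangle. It follows that
\[
\big|G\{x,w-e_b(x')\}-G\{x,w-e_a(x)\}\big|\le L\int_{x'}^x|e_a(\sigma)-e_b(x')|\,d\sigma+O(\eta_1).
\]
For $0\le y\le y'\le\by$,
\[
G(x,y)-G(x,y')\ge\int_{\bx}^{\bx+1}\{\Phi(\sigma,y)-\Phi(\sigma,y')\}\,d\sigma\ge c(y'-y).
\]
The left side of the previous inequality is thus at least $c|e_a(x)-e_b(x')|$. By Lemma \ref{lem:align}, we may replace $e_a$ and $e_b$ by $e$.
\end{proof}

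\subsection{Proof of Theorem \ref{thm:main}}

Take $\eta=0$. Letting $x_1\uparrow\bx$ in Lemma \ref{lem:align} gives $f_0=f_1=:f$ and $e_0=e_1=e$ on $[0,\bx]$. We show that $e=0$ by iterating Lemma \ref{lem:shear} toward a point where the two curves meet. The idea of iterating to a crossing point is taken from Torgovitsky (2015) and D'Haultf\oe uille and F\'evrier (2015).

Let $x_0$ be the largest $x\le\bx$ such that $e=0$ on $[0,x]$, and suppose that $x_0<\bx$. Choose $x_1\in(x_0,\bx)$ with $|e|\le\rho_1$ on $[0,x_1]$. Let $(u,v)$ be a component of the open set $\{x\in(0,x_1):\gamma_0(x)\ne\gamma_1(x)\}$, and say that $\gamma_a<\gamma_b$ on it. Since $\tg_b-\tg_a=\gamma_b-\gamma_a$, we have $\tg_a<\tg_b$ on $(u,v)$ and $\tg_a(u)=\tg_b(u)$. So the map $x\mapsto x'$ of Lemma \ref{lem:shear} sends each $x\in(u,v)$ into $(u,x)$. Its iterates decrease to a point where $\tg_a=\tg_b$, and this point must be $u$.

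Let $\bar e(x)=\max_{[u,x]}|e-e(u)|$, which is nondecreasing. Lemma \ref{lem:shear} gives $|e(x)-e(x')|\le2L\int_{x'}^x\bar e(\sigma)\,d\sigma$. Summing over the iterates gives $|e(x)-e(u)|\le2L\int_u^x\bar e(\sigma)\,d\sigma$, and hence
\[
\bar e(x)\le2L\int_u^x\bar e(\sigma)\,d\sigma,\qquad u<x<v.
\]
By Gronwall's inequality, $e$ is constant on $(u,v)$. By Assumption \ref{as:rel}, the continuous function $e'$ therefore vanishes on a dense subset of $[0,x_1]$. So $e=0$ on $[0,x_1]$, which contradicts the choice of $x_0$.

Thus $\alpha_a^*=f\circ\alpha_a$ and $\beta_a^*=\beta_a$ on $[0,m_a(\bx)]$. Together with Lemma \ref{lem:scale}, this gives $\Gamma_a^*=\Gamma_a$ on $\calD_a$. The assertion about $\Phi^*$ is \eqref{eq:match}, and the assertion about $H^*$ follows from \eqref{eq:H}. Finally, for $t$ as in the theorem, \eqref{eq:theta} and \eqref{eq:H} involve the clocks and $\Phi$ only on the sets where they have been determined. Both formulas are unchanged by the substitution $x\mapsto f(x)$. \qed

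\subsection{Proof of Theorem \ref{thm:joint}}

For each $\bx$, compactness gives a finite $\by$ such that Assumption \ref{as:het} holds for that $\by$ and all larger values. Theorem \ref{thm:main} therefore applies to an exhausting sequence of rectangles. The function $f=\alpha_0^*\circ m_0$ and the constant $\kappa=(\delta_0^*)'(0)/\delta_0'(0)$ do not depend on the rectangle. After replacing $(X^*,Y^*)$ by $(f^{-1}(X^*),Y^*/\kappa)$, the two models have the same clocks, the same $H$, and the same $\Phi$ on $\{y\ge\min_a\gamma_a(x)\}$.

Let $\widetilde X=X$ if $Y\ge\min_a\gamma_a(X)$, and $\widetilde X=\infty$ otherwise. The distribution of $(\widetilde X,Y)$ on $\{\widetilde X<\infty\}$ is determined by $\Phi$ on the region above. On $\{\widetilde X=\infty\}$ it is obtained from $H$ by subtraction. All the potential outcomes in the theorem are functions of $(\widetilde X,Y)$ and the clocks. \qed

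\subsection{Proof of Theorem \ref{thm:converse}}

(i) Let $t=m_a(x_0)$, so that $\alpha_b(t)<x_0$. Choose $u,v$ with $\alpha_b(t)<u<x_0<v$ and $\gamma_0=\gamma_1=:\gamma$ on $[u,v]$. Take a smooth function with compact support in $(u,v)$, values in $[0,1]$, and value $1$ at $x_0$. Let $e$ be this function multiplied by a small $\lambda>0$. Let $\iota(y)$ be a smooth nondecreasing function that is $0$ near $0$ and $1$ for $y\ge\gamma(u)$. Set
\[
\alpha_j^*=\alpha_j,\quad\delta_j^*=\delta_j,\quad\beta_j^*=\beta_j+e\circ\alpha_j\quad(j=0,1),\qquad\Phi^\dagger(x,y)=\Phi\{x,y-e(x)\iota(y)\}.
\]
For $0\le y\le\gamma(v)$, let $\xi$ solve $\gamma_j(\xi)+e(\xi)=y$ and put
\[
N(y)=G\{\xi,\gamma_j(\xi)\}-G(\xi,y)-\int_\xi^v(\Phi^\dagger-\Phi)(x,y)\,dx.
\]
This does not depend on $j$. For $y\ge\gamma(u)$ the two arms give the same $\xi\in[u,v]$. For $y\le\gamma(u)$ the first two terms cancel and the integral reduces to one over $[u,v]$. The function $N$ is $C^3$, vanishes near $0$ and near $\gamma(v)$, and tends to $0$ in $C^1$ as $\lambda\to0$. Extend it by zero.

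Let $\nu$ be a smooth probability density with compact support in $(v,v+1)$. Set $\Phi^*(x,y)=\Phi^\dagger(x,y)+\nu(x)N(y)$, and leave the distribution on $\{X=\infty\}$ unchanged. For small $\lambda$, this defines a model. By construction, for all $x$ and all $y\ge\gamma_j(x)$,
\[
\Phi^*\{x,y+e(x)\}=\Phi(x,y),\qquad G^*\{x,\gamma_j(x)+e(x)\}=G\{x,\gamma_j(x)\}.
\]
By \eqref{eq:obs}, the two models generate the same data.

Since $\gamma_b(x)\le\beta_a(t)$ for $x\le\alpha_b(t)$, equations \eqref{eq:theta} and \eqref{eq:H} reduce in both models to
\[
\theta_{ab}(t)=S_a(t)+\int_{\alpha_b(t)}^{x_0}\Phi\{x,\beta_a(t)\}\,dx+\int_0^{\alpha_b(t)}\Phi\{x,\gamma_b(x)\vee\Gamma_a(m_b(x),t)\}\,dx.
\]
In the starred model the first integrand is $\Phi\{x,\beta_a(t)+\lambda-e(x)\}$. This is nowhere larger than before, and it is strictly smaller for $x<u$. The second integrand does not increase, because $\Gamma_a^*\ge\Gamma_a$ while $\Phi$ and $\gamma_b$ are unchanged for $x<u$. Hence $\theta_{ab}^*(t)<\theta_{ab}(t)$.

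(ii) For $0<w\le1$, let $G^*(x,y)=we^{-x-y}+(1-w)e^{-2y}$. This is the frailty model in which $(Z_1,Z_2)$ equals $(1,1)$ with probability $w$ and $(0,2)$ otherwise. Keep $\delta_a^*=\delta_a$, and let $(\alpha_a^*,\beta_a^*)$ start at $(0,0)$ and solve
\[
(\alpha_a^*)'=\frac{q_a(t,t)}{we^{-\alpha_a^*-\beta_a^*}},\qquad(\beta_a^*)'=\frac{\beta_a'(t)S_a(t)}{we^{-\alpha_a^*-\beta_a^*}+2(1-w)e^{-2\beta_a^*}}.
\]
For $w=1$ the solution is $(\alpha_a,\beta_a)$. For $w$ close to $1$ it therefore exists on $[0,\tau]$, and it can be extended to a pair of clocks. The equations give $q_a^*(t,t)=q_a(t,t)$ and $(S_a^*)'=-q_a(t,t)-\beta_a'S_a=S_a'$. In both models,
\[
q_a(m,t)=q_a(m,m)\exp\{\delta_a(m-\omega m)-\delta_a(t-\omega m)\},
\]
so the data are the same.

Label the arms so that $\beta_b'(0)\le\beta_a'(0)$. Since $(\beta_j^*)'(0)=\beta_j'(0)/(2-w)$, deleting ``$\gamma_b(x)\vee$'' in \eqref{eq:theta} changes the integrand by $O(t^2)$. A Taylor expansion then gives
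\[
\theta_{ab}^*(t)-\theta_{aa}^*(t)=-\frac{t^2}2\,\{q_b(0,0)-q_a(0,0)\}\Big\{\delta_a'(0)-\frac{\beta_a'(0)}{2-w}\Big\}+O(t^3).
\]
The leading coefficient depends on $w$. \qed

\subsection{Proof of Theorem \ref{thm:frail}}

Here $\psi_{yy}(x,y)$ is the variance of $Z_2$ under the distribution reweighted by $Z_1e^{-xZ_1-yZ_2}$. It is positive, so Assumption \ref{as:het} holds on every rectangle. The two observed hazards at time zero are $\alpha_a'(0)\mathrm EZ_1$ and $\beta_a'(0)\mathrm EZ_2$. Hence $\gamma_0'(0)\ne\gamma_1'(0)$, and Theorem \ref{thm:main} applies to a small rectangle. Rescale $Z_2^*$ so that $\kappa=1$.

The identities for $\Phi^*$ and $H^*$ in Theorem \ref{thm:main} equate Laplace transforms in $y$ on an interval, so they hold for all $y\ge0$. Since $G(x,y)=H(y)-\int_0^x\Phi(\sigma,y)\,d\sigma$, we obtain
\begin{equation}\label{eq:G}
G(x,y)=G^*\{f(x),y\}
\end{equation}
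for $x\le\bx$ and $y\ge0$. At $y=0$ this says that $f=G^*(\cdot,0)^{-1}\circ G(\cdot,0)$ on $[0,\bx]$. Use this formula to define $f$ on the interval $J=\{x:G(x,0)>G^*(\infty,0)\}$. Then $f$ is real analytic in the interior of $J$, with $f'>0$. By analytic continuation in $x$, \eqref{eq:G} holds for all $x\in J$.

By \eqref{eq:obs}, the pair $(\alpha_a,\beta_a)$ starts at $(0,0)$ and solves
\[
\alpha'=\frac{q_a(t,t)}{\Phi(\alpha,\beta)},\qquad\beta'=\frac{S_a'(t)+q_a(t,t)}{\partial_yG(\alpha,\beta)}.
\]
By \eqref{eq:G}, so does $(f^{-1}\circ\alpha_a^*,\beta_a^*)$ as long as $\alpha_a^*(t)\in f(J)$. The system is locally Lipschitz, so the two solutions agree on that range. Suppose that they agree on $[0,t_1)$ with $t_1<\tau$. Then $G\{\alpha_a(t_1),0\}=G^*\{\alpha_a^*(t_1),0\}>G^*(\infty,0)$. So $\alpha_a(t_1)\in J$, and the agreement continues beyond $t_1$. It therefore holds on all of $[0,\tau)$.

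Next, $q_a(0,r)/q_a(0,0)=\Phi\{0,\delta_a(r)\}/\Phi(0,0)$ gives $\delta_a^*=\delta_a$ on $[0,\tau)$. These equalities of the clocks and \eqref{eq:G} prove the first assertion.

For the second assertion, let $\alpha_1=d\alpha_0$ and $\alpha_1^*=d^*\alpha_0^*$, where we may take $d<1$. Then $f(dx)=d^*f(x)$ near $0$. Differentiating at $0$ gives $d^*=d$, so $f(x)=f(d^jx)/d^j\to f'(0)x$ as $j\to\infty$. Thus $f$ is linear near $0$, and hence on $J$. Now \eqref{eq:G} shows that $(f'(0)Z_1^*,Z_2^*)$ and $(Z_1,Z_2)$ have the same Laplace transform on an open set, and so the same distribution. \qed

\section{Proofs of Asymptotic Results}

We prove Theorem \ref{thm:rate}. Stochastic orders are understood in outer probability. Since $\Pr\{\min(T,C)>\tau\mid A=a\}>0$, the Kaplan--Meier estimator $\widehat\pi_a$ has error $O_p(n^{-1/2})$ uniformly on $[0,\tau]$ (Gill 1980). The numerators of $\widehat F_a$ and $\widehat S_a$ are empirical distribution functions of fixed dimension. Hence $\widehat F_a-F_a$ and $\widehat S_a-S_a$ are uniformly $O_p(n^{-1/2})$.

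Mark the fitted model by a star. The true model belongs to $\calK$, so the definition of the estimator and the triangle inequality give
\[
\sup_\Delta|F_a^*-F_a|+\sup_{[0,\tau]}|S_a^*-S_a|=O_p(n^{-1/2}).
\]
By \eqref{eq:obs}, the functions $F_a$ are bounded in $C^K(\Delta)$ uniformly over $\calK$. We use the interpolation inequality
\[
\|g\|_{C^3(\Delta)}\le L\,\|g\|_\infty^{1-3/K}\,\|g\|_{C^K(\Delta)}^{3/K},\qquad g\in C^K(\Delta),
\]
which is the sup-norm case of the Gagliardo--Nirenberg inequality (Nirenberg 1959). It shows that Appendix A.1 applies with $\eta=O_p(n^{-1/2+3/(2K)})$, and we may take $\eta>0$. It remains to prove the deterministic bound $\theta_{ab}^*(t)-\theta_{ab}(t)=O(\eta_2)$ for small $\eta$, where $\eta_2=\eta\log^2(1/\eta)$.

Choose $x_1$ with $\max_a\alpha_a(\bar t)<x_1<\bx$. By hypothesis, the arms can be labeled so that $\gamma_1(x)-\gamma_0(x)\ge cx$ on $[0,\bx]$. By Lemma \ref{lem:align}, there is a constant $L_0$ such that $\tg_1(x)-\tg_0(x)\ge cx/2$ for $L_0\eta_1\le x\le x_1$. Since $\tg_1$ is Lipschitz, the map of Lemma \ref{lem:shear} satisfies $x'\le(1-c')x$ on this range, for some $c'>0$. Its iterates fall below $L_0\eta_1$ within $O\{\log(1/\eta)\}$ steps, and there $|e|=O(\eta_1)$.

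Let $\bar e(x)=\max_{[0,x]}|e|$. As long as $\bar e(x)\le\rho_1/2$, Lemma \ref{lem:shear} applies to every iterate, and summation gives
\[
\bar e(x)\le2L\int_0^x\bar e(\sigma)\,d\sigma+O(\eta_2).
\]
Gronwall's inequality gives $\bar e(x)=O(\eta_2)$. This is less than $\rho_1/2$ for small $\eta$, so by continuity the bound holds up to $x_1$. With Lemmas \ref{lem:scale} and \ref{lem:align}, we conclude that $e_a=O(\eta_2)$ on $[0,x_1]$ and that $\Gamma_a^*(m,t)=\Gamma_a(m,t)+O(\eta_2)$ for $m\le t\le\bar t$.

Write \eqref{eq:theta} and \eqref{eq:H} for the starred model. Change variables by $f_b$ in the first integral and by $f_a$ in the second. Each term of the integrands then has the form $f_j'(x)\Phi^*\{f_j(x),w\}$ with $j\in\{a,b\}$ and $w\ge\tg_j(x)$. Here $w$ is within $O(\eta_2)$ of the corresponding argument $y$ in the true formula, and $y\le\by-c$ by the choice of $\bar t$. So \eqref{eq:match} applies at $(x,w-e_j(x))$, and the term equals $\Phi(x,y)+O(\eta_2)$. Since also $S_a^*=S_a+O(\eta)$, we obtain $\theta_{ab}^*(t)-\theta_{ab}(t)=O(\eta_2)$ uniformly in $t\le\bar t$. \qed

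\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Abbring, J. H. and van den Berg, G. J. (2003). The nonparametric identification of treatment effects in duration models. \emph{Econometrica} 71, 1491--1517.

Beyhum, J., Centorrino, S., Florens, J.-P. and Van Keilegom, I. (2024). Instrumental variable estimation of dynamic treatment effects on a duration outcome. \emph{J. Bus. Econ. Statist.} 42, 732--742.

Breum, M. S., Munch, A., Gerds, T. A. and Martinussen, T. (2024). Estimation of separable direct and indirect effects in a continuous-time illness-death model. \emph{Lifetime Data Anal.} 30, 143--180.

Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. \emph{Econometrica} 73, 245--261.

Deng, Y., Wang, Y. and Zhou, X.-H. (2024). Direct and indirect treatment effects in the presence of semicompeting risks. \emph{Biometrics} 80; arXiv:2309.01721.

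D'Haultf\oe uille, X. and F\'evrier, P. (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica} 83, 1199--1210.

Didelez, V. (2019). Defining causal mediation with a longitudinal mediator and a survival outcome. \emph{Lifetime Data Anal.} 25, 593--610.

Elbers, C. and Ridder, G. (1982). True and spurious duration dependence: the identifiability of the proportional hazard model. \emph{Rev. Econ. Stud.} 49, 403--409.

Fine, J. P., Jiang, H. and Chappell, R. (2001). On semi-competing risks data. \emph{Biometrika} 88, 907--919.

Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. \emph{Biometrics} 58, 21--29.

Gao, F., Xia, F. and Chan, K. C. G. (2020). Defining and estimating subgroup mediation effects with semi-competing risks data. arXiv:2010.00061.

Gill, R. D. (1980). \emph{Censoring and Stochastic Integrals}. Amsterdam: Mathematisch Centrum.

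Heckman, J. J. and Honor\'e, B. E. (1989). The identifiability of the competing risks model. \emph{Biometrika} 76, 325--330.

Huang, Y.-T. (2021). Causal mediation of semicompeting risks. \emph{Biometrics} 77, 1143--1154.

Lange, T. and Hansen, J. V. (2011). Direct and indirect effects in a survival context. \emph{Epidemiology} 22, 575--581.

Nevo, D. and Gorfine, M. (2022). Causal inference for semi-competing risks data. \emph{Biostatistics} 23, 1115--1132.

Nirenberg, L. (1959). On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa} 13, 115--162.

Robins, J. M. and Tsiatis, A. A. (1991). Correcting for non-compliance in randomized trials using rank preserving structural failure time models. \emph{Comm. Statist. Theory Methods} 20, 2609--2631.

Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica} 83, 1185--1197.

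Tsiatis, A. (1975). A nonidentifiability aspect of the problem of competing risks. \emph{Proc. Natl. Acad. Sci. USA} 72, 20--22.

VanderWeele, T. J. (2011). Causal mediation analysis with survival data. \emph{Epidemiology} 22, 582--585.

Xu, J., Kalbfleisch, J. D. and Tai, B. (2010). Statistical analysis of illness-death processes and semicompeting risks data. \emph{Biometrics} 66, 716--725.

\endgroup
\end{document}
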